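\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tL}{\widetilde{\Lambda}_f}
\newcommand{\sumodd}{\sum_{\substack{n=1\\ n\ \mathrm{odd}}}^{k-3}}

\title{A beta integral and zeros of polynomials associated to
derivatives of Eisenstein $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diamantis and Rolen attached ``period polynomials'' to derivatives of
$L$-functions and showed that, for Eisenstein series, their suitably
normalized odd parts have all their zeros on the unit circle. We give a short,
self-contained proof which treats all derivatives at once. The polynomial is
the integral of an elementary kernel against a monotone weight, and its zeros
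are then found with the intermediate value theorem. The proof works in every
even weight and shows that the zeros are simple.
\end{abstract}

\section{Introduction}

The critical values of the $L$-function of a modular form $f$ of weight $k$
are collected in its period polynomial, whose zeros are known in many cases to
lie on the unit circle. Much less is understood about derivatives of
$L$-functions. Nevertheless, Diamantis and Rolen \cite{DR} conjectured that the
same pattern holds when $\Lambda_f(s):=(2\pi)^{-s}\Gamma(s)L_f(s)$ is replaced
by any of its derivatives. Their main theorem supports this in the case of the
Eisenstein series
\[
f(\tau)=E_k(\tau):=1+\frac{(2\pi i)^k}{\zeta(k)\Gamma(k)}
\sum_{n=1}^{\infty}\sigma_{k-1}(n)e^{2\pi i n\tau}
\qquad(k\ge4\text{ even}).
\]
To state it, put $\tL(s):=\Lambda_f(s)/\cos(\pi s/2)$ and, as in \cite{DR},
define the ``odd parts''
\begin{align*}
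P_f(z)&:=\sumodd\binom{k-2}{n}i^{1-n}\Lambda_f'(n+1)z^{k-3-n},\\
P_f^m(z)&:=\sumodd\binom{k-2}{n}i^{1-n}\tL^{(m)}(n+1)z^{k-3-n}.
\end{align*}

\begin{thm}\label{main}
Let $f=E_k$ with $k\ge6$ even. Then the following hold.
\begin{enumerate}
\item[i).] The polynomial $P_f$ has degree $k-4$, and its zeros are simple and
lie on the unit circle.
\item[ii).] The same is true of $P_f^m$ for every integer $m\ge0$.
\end{enumerate}
\end{thm}

For $k=4$ these polynomials are constants (equal to $0$ for derivatives of odd
order), so there are no zeros to locate. Theorems 4.1 and 4.2 of \cite{DR} are
the unit circle assertions of i) and ii) for $4\mid k$ and $m\ge1$. The purpose
of this paper is to prove them more simply. The other weights and the
simplicity of the zeros need no additional work, and each non-real zero of the
rotated polynomial $P^m_f(-iz)$ is placed in an explicit arc of its own.

\medskip
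\noindent{\bf Example.} For $k=12$ and $m=0$, the rotated polynomial is a
multiple of
\[
350z^8+231z^6+220z^4+231z^2+350.
\]
Our proof gives one zero between any two consecutive arguments in the list
$18$, $54$, $90$, $126$, $162$ degrees. The zeros in the upper half plane have
arguments approximately $31.8$, $70.3$, $109.7$ and $148.2$ degrees.

\section{Background and structure of the paper}

For values of $L$-functions, unit circle theorems were proved by Murty, Smyth
and Wang \cite{MSW} and Lal\'\i n and Smyth \cite{LS} in the Eisenstein case.
For cusp forms they are due to Conrey, Farmer and Imamo\u{g}lu \cite{CFI},
El-Guindy and Raji \cite{ER}, and Jin, Ma, Ono and Soundararajan \cite{JMOS}.
The survey \cite{DR2} describes this work and also records the unit circle
assertion of Theorem \ref{main} for $m=0$. For derivatives, two recent
preprints of Jin treat cusp forms. The first \cite{J1} proves the conjecture of
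\cite{DR} for the full polynomial, and the second \cite{J2} treats the odd part
for all but finitely many pairs $(k,m)$. They rely on $\Lambda_f$ being entire
and do not cover Theorem \ref{main}.

The closest earlier argument is therefore the original one in \cite{DR}, which
shows that half of the coefficients form a monotone sequence. To this end,
$\tL^{(m)}/\tL$ is expanded by repeated use of the Leibniz rule in terms of two
families of higher logarithmic derivatives. One family is controlled by the
polygamma series and the other by the von Mangoldt series, and the monotonicity
of $\zeta(s)\zeta(k-s)$ is checked separately. The Enestr\"om--Kakeya Theorem
and a criterion for self-inversive polynomials \cite[Th.~2.2]{ER} then give the
result.

We use none of these steps, and we never compare two coefficients of $P_f^m$.
In Section \ref{integrals} we write the whole polynomial as one integral, in
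which differentiating $m$ times only multiplies the weight by
$\log^m\frac{1-x}{x}$. This factor is positive and non-increasing on
$(0,\frac12)$, which is why the order of the derivative does not matter. In
Section \ref{zeros} we integrate the kernel in closed form and read off the
zeros. The only facts about special functions that we need are Euler's beta
integral and the functional equation of $\zeta$. Section \ref{cusp} comments on
the scope of the argument.

The model for this proof is P\'olya's theorem \cite{P} that the sine and cosine
transforms of a positive increasing function on $(0,1)$ have only real zeros.
The series $\psi$ below is, up to boundary terms and a change of variables, the
period function of an Eisenstein series in the sense of Lewis and Zagier
\cite{LZ}. Folding an integral at its point of symmetry goes back to Riemann
and Hecke. Writing a polynomial as $H(z)\pm z^dH(1/z)$ and following an
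argument or a sign around the circle is standard in this subject
\cite{LS,CFI,ER,J2}. What we add is the combination of Proposition \ref{beta}
and Lemma \ref{kernel}.

\section{Integrals associated to derivatives of $L$-functions}\label{integrals}

From now on $f=E_k$, where $k\ge6$ is even, and $m\ge0$. We have
$L_f(s)=\frac{(2\pi i)^k}{\zeta(k)\Gamma(k)}\zeta(s)\zeta(s-k+1)$. The
functional equation $\zeta(1-u)=2(2\pi)^{-u}\cos(\pi u/2)\Gamma(u)\zeta(u)$,
applied with $u=k-s$, gives
\begin{equation}\label{product}
\tL(s)=\frac{2}{\zeta(k)}\,\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\,
\zeta(s)\zeta(k-s).
\end{equation}
For $0<x<1$ we set
\[
\psi(x):=\frac{2}{\zeta(k)}\sum_{a,b\ge1}\frac{1}{(a(1-x)+bx)^k},
\qquad
W_m(x):=\psi(x)\left(\log\frac{1-x}{x}\right)^m.
\]
The series converges because $k>2$.

\begin{prop}\label{beta}
The function $W_m$ is positive and non-increasing on $(0,\frac12)$, and
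$W_m(1-x)=(-1)^mW_m(x)$. For $1<s<k-1$ we have, with absolute convergence,
\begin{equation}\label{moment}
\tL^{(m)}(s)=\int_0^1W_m(x)(1-x)^{s-1}x^{k-1-s}\,dx.
\end{equation}
\end{prop}

\begin{proof}
Each term of $\psi$ is convex, and interchanging $a$ and $b$ shows that
$\psi(1-x)=\psi(x)$. A convex function symmetric about $\frac12$ is
non-increasing to the left of $\frac12$. Since $\log\frac{1-x}{x}$ is positive
and decreasing there, and changes sign under $x\mapsto1-x$, the assertions
about $W_m$ follow.

In Euler's integral $\int_0^1(1-t)^{s-1}t^{k-1-s}dt$, substitute
$t=bx/(a(1-x)+bx)$. This gives
\[
\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\,\frac{1}{a^sb^{k-s}}
=\int_0^1\frac{(1-x)^{s-1}x^{k-1-s}}{(a(1-x)+bx)^k}\,dx.
\]
All terms are positive, so we may sum over $a,b\ge1$, and \eqref{product}
yields \eqref{moment} for $m=0$. Now differentiate $m$ times under the integral
sign. This is justified by the bound
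$|\log y|^m\ll_{m,\delta}y^{\delta}+y^{-\delta}$ with $y=\frac{1-x}{x}$ and
small $\delta>0$, since multiplying the integrand by $y^{\pm\delta}$ merely
replaces $s$ by $s\pm\delta$.
\end{proof}

We remove the powers of $i$ from our polynomials by setting
\[
R_m(z):=\sumodd\binom{k-2}{n}\tL^{(m)}(n+1)z^{k-3-n}.
\]
By \eqref{moment}, $R_m(z)=\int_0^1W_m(x)B(x,z)\,dx$ with absolute
convergence, where
\begin{align*}
B(x,z)&:=\sumodd\binom{k-2}{n}(1-x)^nx^{k-2-n}z^{k-3-n}\\
&\phantom{:}=\frac{(1-x+xz)^{k-2}-(1-x-xz)^{k-2}}{2z}.
\end{align*}
Since $B(1-x,z)=z^{k-4}B(x,1/z)$, folding the integral at $x=\frac12$ gives
\begin{equation}\label{fold}
R_m(z)=H(z)+(-1)^mz^{k-4}H(1/z),
\quad H(z):=\int_0^{1/2}W_m(x)B(x,z)\,dx.
\end{equation}
Both $R_m$ and $H$ are real polynomials of degree at most $k-4$.

\section{Zeros of the ``period polynomials''}\label{zeros}

The one inequality we need involves neither $m$ nor the $L$-function.

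\begin{lem}\label{kernel}
If $0<y<1$, $|z|=1$ and $z\ne\pm1$, then
\[
\int_0^y\re\left((1-z^2)B(x,z)\right)dx>0.
\]
\end{lem}

\begin{proof}
Integrating the two powers in $B$, we find that
$(k-1)(1-z^2)\int_0^yB(x,z)\,dx=1-K(z)$, where
\[
K(z):=\frac{(1+z)(1-y+yz)^{k-1}-(1-z)(1-y-yz)^{k-1}}{2z}.
\]
Now $zK(z)$ is the odd part of $(1+z)(1-y+yz)^{k-1}$, and $K(1)=1$. Thus $K(z)$
is an average of $1,z^2,\dots,z^{k-2}$ with strictly positive weights. As
$|z|=1$ and $z^2\ne1$, it follows that $\re K(z)<1$.
\end{proof}

\begin{prop}\label{arcs}
Put $\theta_j:=j\pi/(k-2)$. The polynomial $R_m$ has degree $k-4$ and simple
zeros. They consist of one pair $e^{\pm i\theta}$ with
$\theta_{j-1}<\theta<\theta_{j+1}$ for each $j\equiv m\pmod2$ with
$2\le j\le k-4$, together with $\pm1$ when $m$ is odd.
\end{prop}

\begin{proof}
Let $z=e^{i\theta}$ with $0<\theta<\pi$, and put $G(z):=(1-z^2)H(z)$. By
Proposition \ref{beta}, the set
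$I_\lambda:=\{x\in(0,\frac12):W_m(x)>\lambda\}$ is empty or an interval with
left endpoint $0$, and it is non-empty for small $\lambda>0$. Fubini's theorem
and Lemma \ref{kernel} therefore give
\[
\re G(z)=\int_0^\infty\int_{I_\lambda}
\re\left((1-z^2)B(x,z)\right)dx\,d\lambda>0.
\]
Hence $G(e^{i\theta})$ has a continuous argument
$\varphi(\theta)\in(-\frac\pi2,\frac\pi2)$. By \eqref{fold},
\[
(1-z^2)R_m(z)=G(z)-(-1)^mz^{k-2}\,\overline{G(z)},
\]
so $R_m(e^{i\theta})=0$ if and only if
\[
\Phi(\theta):=(k-2)\theta-2\varphi(\theta)\equiv m\pi\pmod{2\pi}.
\]
Let $j\equiv m\pmod 2$ and $2\le j\le k-4$. Since $|2\varphi|<\pi$, we have
\[
\Phi(\theta_{j-1})<j\pi<\Phi(\theta_{j+1})<(j+2)\pi.
\]
Thus $R_m(e^{i\theta})$ vanishes somewhere in $(\theta_{j-1},\theta_{j+1})$,
and these intervals are disjoint. Moreover $R_m$ is not identically zero,
because the same bound on $\varphi$ shows that $R_m(e^{i\theta_l})\neq0$ for
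the $l\in\{1,2\}$ with $l\not\equiv m\pmod2$.

Including complex conjugates, we have found $k-4$ distinct zeros if $m$ is even
and $k-6$ if $m$ is odd. In the second case \eqref{fold} also gives
$R_m(\pm1)=0$. Since $\deg R_m\le k-4$, there are no other zeros and all are
simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i). For odd $n$, the function $\cos(\pi s/2)$ has value $i^{n+1}$ and
derivative $0$ at $s=n+1$. Hence $\Lambda_f'(n+1)=i^{n+1}\tL'(n+1)$, so that
$P_f=-R_1$, and Proposition \ref{arcs} applies.

ii). Since $k$ is even, $P_f^m(z)=i^kR_m(iz)$, and Proposition \ref{arcs}
applies again.
\end{proof}

\section{Remarks on the cuspidal case}\label{cusp}

Apart from convergence, the proof of Proposition \ref{arcs} used only that
$W_m$ is even or odd about $\frac12$, and positive and non-increasing on
$(0,\frac12)$. Its conclusion therefore holds for every weight with these
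properties. No such weight can represent the odd period polynomial of a
cuspidal eigenform of level $1$, since that polynomial vanishes at $\pm2$ and
$\pm\frac12$ \cite{CFI}. The cuspidal case thus needs different input, such as
that of \cite{J1,J2}.

Finally, exactly as in \cite{DR}, the theorem for $m\ge2$ concerns the
derivatives of $\tL$. We make no claim about the polynomials formed from
$\Lambda_f^{(m)}$ itself when $m\ge2$, which contain lower order terms coming
from the derivatives of the cosine.

\end{document}
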